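\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbf R}
\def\T{\mathbf T}
\def\Z{\mathbf Z}
\def\E{\mathbb E}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cZ{\mathcal Z}
\def\eps{\varepsilon}
\def\indc{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[From hard spheres to Brownian motion by comparison]{From hard spheres to Brownian motion\\ by a comparison argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bodineau, Gallagher and Saint-Raymond on a tagged particle in a gas of $N$ hard spheres of diameter $\eps$ at equilibrium. The particle follows the linear Boltzmann equation for long times, and it converges to a Brownian motion when $\alpha=N\eps^{d-1}$ diverges slowly.

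The proof uses no collision trees. A single step of the BBGKY hierarchy is compared with an explicit supersolution, by induction on the number of particles. This bounds the total variation distance between the whole path of the tagged particle and the linear Boltzmann process by $C\eps^{\frac17\exp(-c\alpha t)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Newton's laws to kinetic equations}

Consider $N$ hard spheres of diameter $\eps$ in the torus $\T^d=\R^d/\Z^d$, $d\ge2$. The collision frequency of a typical sphere is of order $\alpha=N\eps^{d-1}$. Lanford \cite{La} proved that, for fixed $\alpha$ and $N\to\infty$, the gas obeys the Boltzmann equation during a fraction of the mean free time; see \cite{GST} for a quantitative version. Deng, Hani and Ma \cite{DHM} have recently reached the lifespan of a regular solution, through a long combinatorial analysis.

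Diffusion takes place on a longer scale. A particle travels a distance of order one only after about $\alpha^2$ collisions. To observe it, one needs a kinetic approximation that remains valid for a diverging number of mean free times.

\subsection{The tagged particle at equilibrium}

For one tagged particle in a gas at equilibrium, the limiting equation is linear. The same is true if the scatterers are frozen \cite{Ga}, or if they do not interact with each other \cite{MST,MS}, but here all spheres are identical and all of them collide. Van Beijeren, Lanford, Lebowitz and Spohn \cite{BLLS} saw that the invariance of the Gibbs measure removes the short time restriction; see also \cite{LS} for the path of the particle. Bodineau, Gallagher and Saint-Raymond \cite{BGSR} obtained an error estimate on diverging times and deduced the Brownian limit.

Their proof expands the solution over collision trees and prunes the trees that grow too fast. It then truncates the energy, separates the collision times, and couples two families of pseudo-trajectories. Foug\`eres \cite{F1,F2} improved the error to $\exp(-c|\log\eps|^{1-a})$, for small $a>0$, by adapting the pruning times within the same scheme.

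The purpose of this paper is to prove the results of \cite{BGSR} without this scheme.

\section{Strategy and main results}

\subsection{The particle system and the limit process}

Fix $\beta>0$ and let $M(v)=(\beta/2\pi)^{d/2}e^{-\beta|v|^2/2}$. The letter $C$ denotes constants depending only on $d$ and $\beta$. Unless otherwise stated, so does the meaning of ``$N$ large''.

We write $z_i=(x_i,v_i)\in\T^d\times\R^d$ and $Z_n=(z_1,\dots,z_n)$. The spheres move freely between contacts. When two spheres with velocities $v,w$ touch, and $\nu$ is the unit vector joining their centers, the velocities become
\begin{equation}\label{coll}
v'=v-\big((v-w)\cdot\nu\big)\nu,\qquad w'=w+\big((v-w)\cdot\nu\big)\nu .
\end{equation}
Velocities are taken right-continuous in time. A trajectory on $[0,t]$ is \emph{regular} if the centers stay at distance at least $\eps$, there are finitely many collision times in $(0,t]$, and at each of them exactly one pair touches, in a non-grazing way. A configuration has at most one regular trajectory.

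Let $\cD_n$ be the set of configurations whose centers are at mutual distances larger than $\eps$. The Gibbs probability measure is
$$
\mu_n(dZ_n)=\cZ_n^{-1}\,\indc_{\cD_n}(Z_n)\prod_{i=1}^nM(v_i)\,dZ_n .
$$
By Alexander's theorem (\cite{Al}, see also \cite[Chapter 4]{GST}), $\mu_n$-almost every configuration has a regular trajectory for all times, and the flow preserves $\mu_n$.

Let $\rho^0$ be a continuous probability density on $\T^d$. The $N$ spheres are initially distributed according to $\rho^0(x_1)\,\mu_N(dZ_N)$. We denote by $f_N^{(1)}(t,x,v)$ the density of the tagged particle $z_1(t)$.

The limit is described by the collision measure and the operator
$$
d\sigma_v=\big((v-w)\cdot\nu\big)_+M(w)\,d\nu\,dw,\qquad
\cL\varphi(v)=\int_{\mathbf S^{d-1}\times\R^d}\big[\varphi(v)-\varphi(v')\big]\,d\sigma_v .
$$
Let $\bar v$ be the jump process with generator $-\alpha\cL$, and let $\bar x(t)=\bar x(0)+\int_0^t\bar v(s)\,ds$. This process does not explode (Lemma \ref{harris}). The linear Boltzmann equation
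$$
\partial_t\varphi_\alpha+v\cdot\nabla_x\varphi_\alpha=-\alpha\cL\varphi_\alpha,\qquad\varphi_\alpha(0,x,v)=\rho^0(x),
$$
therefore has a unique bounded mild solution. Since $\cL$ commutes with $v\mapsto-v$, it is
\begin{equation}\label{FK}
\varphi_\alpha(t,x,v)=\E\Big[\rho^0\Big(x+\int_0^t\bar v(s)\,ds\Big)\,\Big|\,\bar v(0)=-v\Big].
\end{equation}

\subsection{Main results}

\begin{thm}\label{main}
There is $c>0$, depending only on $d$ and $\beta$, with the following property. Let $N$ be large, $1\le\alpha=N\eps^{d-1}\le\log N$ and $t>0$. Set
$$
\delta=\eps^{\frac17\exp(-c\alpha t)} .
$$
\begin{itemize}
\item[(i)] One has $\big\|f_N^{(1)}(t)-M\varphi_\alpha(t)\big\|_{L^\infty(\T^d\times\R^d)}\le C\|\rho^0\|_{L^\infty}\,\delta$.
\item[(ii)] The law of $(x_1(s),v_1(s))_{s\le t}$ is within total variation distance $C\delta$ of the law of $(\bar x(s),\bar v(s))_{s\le t}$ started from $\rho^0M$.
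\end{itemize}
\end{thm}

This contains the estimate of \cite[Theorem 2.2]{BGSR}, in the following uniform form.

\begin{cor}\label{cor}
Let $A\ge2$ and $N\ge N_0(A,d,\beta)$. For all $\alpha\ge1$ and all $t\ge1/\log\log N$,
$$
\big\|f_N^{(1)}(t)-M\varphi_\alpha(t)\big\|_{L^\infty(\T^d\times\R^d)}\le C\|\rho^0\|_{L^\infty}\left[\frac{t\alpha}{(\log\log N)^{\frac{A-1}A}}\right]^{\frac{A^2}{A-1}} .
$$
\end{cor}

In particular the estimate holds for any fixed $t>0$ and $\alpha>1$ as $N\to\infty$. We also recover \cite[Theorem 2.3]{BGSR}. Let
$$
\kappa_\beta=\frac1d\int_{\R^d}v\cdot\cL^{-1}v\;M(v)\,dv,
$$
and let $\rho$ solve $\partial_\tau\rho=\kappa_\beta\Delta_x\rho$ on $\T^d$ with $\rho(0)=\rho^0$.

\begin{thm}\label{brown}
Let $N\to\infty$ and $\alpha\to\infty$ with $\alpha=o(\sqrt{\log\log N})$. For every $T>0$,
$$
\big\|f_N^{(1)}(\alpha\tau,x,v)-\rho(\tau,x)M(v)\big\|_{L^\infty([0,T]\times\T^d\times\R^d)}\longrightarrow0 .
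$$
Moreover $(x_1(\alpha\tau))_{\tau\le T}$ converges in law in $C([0,T];\T^d)$ to the Brownian motion with generator $\kappa_\beta\Delta$ and initial law $\rho^0$.
\end{thm}

\subsection{The comparison argument}

The idea is visible on a model problem. Suppose that functions $0\le a_k\le1$, $k\ge1$, satisfy
$$
a_k(t)\le e^{-L}+k\int_0^ta_{k+1}(s)\,ds .
$$
Iterating this inequality gives a series which converges only for $t<1$. Instead, one can check directly that
$$
a_k(t)\le\phi_k(t):=\exp\big(k-Le^{-3t}\big).
$$
If $k\ge Le^{-3t}$, this follows from $a_k\le1$. Otherwise $k\phi_{k+1}\le\phi_k'$ on $[0,t]$, so the bound for $k+1$ implies the bound for $k$. A downward induction concludes.

For hard spheres, $a_k$ will be the error made on the path of the tagged particle when the initial states of $k$ particles are prescribed. It is bounded by $1$ because it is a difference of two probabilities. We replace $k$ by $\sum_{i\le k}(1+\beta|v_i|^2/4)$ in the supersolution, which then controls large velocities as well as large numbers of particles. As the hierarchy is never iterated, recollisions have to be estimated for one added particle only.

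\subsection{Relation with earlier work}

The use of equilibrium to bound all marginals at all times comes from \cite{BLLS}, and path observables appear in \cite{LS,BGSR}. Proposition \ref{step} is a version of the integrated BBGKY hierarchy; direct derivations from the dynamics were given by Spohn \cite{Sp} and Simonella \cite{Si}. We keep the added particle at distance $\eps$ in the limiting equation, as in the Enskog hierarchy of \cite{PS}.

The good configurations of Section \ref{geo} are those of Denlinger \cite{De}, with a finite time horizon. Their stability under the addition of a particle is proved with cones in velocity space, following \cite{GST,BGSR,De}. Exponents that decay exponentially in time are familiar from the iteration of short time estimates in mean field hierarchies; see the introduction of \cite{RS}.

What is new here, to our knowledge, is the supersolution of Section \ref{conv} and the resulting proof without trees. The number of mean free times that we reach is of order $\log\log N$, which is only slightly more than in \cite{BGSR}.

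\subsection{Structure of the paper}

Section \ref{hier} derives the hierarchy, using a change of variables recalled in Appendix \ref{app}. Section \ref{geo} contains the geometric estimate. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{conv}, and Theorem \ref{brown} in Section \ref{diff}. Besides Alexander's theorem, we quote two general results on Markov processes, both stated in Section \ref{diff}. No statement of \cite{BGSR} is used.

\section{A hierarchy for the path of the tagged particle}\label{hier}

In Sections \ref{hier} to \ref{conv}, $N$ is large and $1\le\alpha\le\log N$. In particular $N^{-1}\le\eps\le N^{-1/d}$, and $\alpha\eps$ is small.

\subsection{Observables}

An \emph{observable on $[0,t]$} is a measurable function $F$, with values in $[0,1]$, of a right-continuous step path $[0,t]\to\R^d$. Given $Z_N$, let $F[Z_N]$ be the value of $F$ on the velocity path of particle $1$ along the regular trajectory issued from $Z_N$. We set $F[Z_N]=0$ if there is no regular trajectory on $[0,t]$, for instance if two spheres overlap. Define
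\begin{equation}\label{defP}
\begin{gathered}
P_k(F;Z_k)=\int F[Z_k,Y]\,\mu_{N-k}(dY),\qquad
\bar P(F;v)=\E\big[F(\bar v)\,\big|\,\bar v(0)=v\big],\\
D_k(F;Z_k)=P_k(F;Z_k)-\bar P(F;v_1).
\end{gathered}
\end{equation}
These quantities are defined for \emph{every} $Z_k$, including configurations with spheres in contact, so no trace theory is needed. Clearly $|D_k|\le1$.

Fix $Z_k$ and $F$. We write $F(v_1)$ for the value of $F$ on the constant path $v_1$. For $0\le s\le t$, let $F_s$ be the observable on $[0,t-s]$ whose value at $\omega$ is the value of $F$ on the path equal to $v_1$ on $[0,s)$ and to $\omega(\cdot-s)$ on $[s,t]$.

Let $Z_k(s)$ be the free motion $x_i(s)=x_i+sv_i$. We say that $Z_k$ is \emph{free up to time $t$} if $\dist(x_i(s),x_j(s))>\eps$ for all $i\ne j$ and $0<s\le t$. For $i\le k$ and $(v_i-w)\cdot\nu>0$, let $(v_i',w')$ be given by \eqref{coll}. We define two configurations of $k+1$ particles, depending on $(s,\nu,w)$:
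\begin{itemize}
\item $Z^{i,+}$ is $Z_k(s)$ with $v_i$ replaced by $v_i'$, together with the particle $(x_i(s)+\eps\nu,w')$;
\item $Z^{i,-}$ is $Z_k(s)$, together with the particle $(x_i(s)-\eps\nu,w)$.
\end{itemize}
In both of them, particles $i$ and $k+1$ are in contact and moving apart.

\subsection{One step of the hierarchy}

\begin{prop}\label{step}
Let $1\le k<N$, let $Z_k$ be free up to time $t>0$, and let $F$ be an observable on $[0,t]$. Then
\begin{equation}\label{bbgky}
P_k(F;Z_k)=p\,F(v_1)+\alpha_k\sum_{i=1}^k\int_0^t\!\!\int\big[P_{k+1}(F_s;Z^{i,+})-P_{k+1}(F_s;Z^{i,-})\big]\,d\sigma_{v_i}\,ds,
\end{equation}
where $0\le1-p\le Ck\alpha\eps$ and $|\alpha_k-\alpha|\le Ck\alpha^2\eps$.
\end{prop}

\begin{proof}
Put $m=N-k$. Let $Y(s)$ be the hard sphere flow of the $m$ other particles \emph{alone}, started from $\mu_m$, and let $y_j(s)$ be their positions. The spheres of $Z_k(s)$ pass through them without interacting. A \emph{contact} is a triple $(s,i,j)$ with $s\in[0,t]$ and $\dist(x_i(s),y_j(s))=\eps$.

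We use the flux formula of Lemma \ref{flux}. Almost surely, the contacts are finite in number and non-grazing, and they occur at distinct times, different from $0$, from $t$ and from the collision times of $Y$. Moreover, for fixed $i,j$ and measurable $G\ge0$,
\begin{equation}\label{fluxeq}
\begin{aligned}
&\E\sum_{s:\ (s,i,j)\text{ contact}}G(s,Y(s))\\
&\qquad=\eps^{d-1}\frac{\cZ_{m-1}}{\cZ_m}\int_0^t\!\!\int\indc_{\cD_m}(Y)\,G(s,Y)\,|(v_i-w)\cdot\nu|\,M(w)\,\mu_{m-1}(dY')\,d\nu\,dw\,ds .
\end{aligned}
\end{equation}
On the right, $Y$ consists of $Y'$ and of the particle $(x_i(s)+\eps\nu,w)$ with label $j$.

Consider the random function
$$
h(s)=F_s[Z_k(s),Y(s)],\qquad0\le s\le t .
$$
It is constant between contacts. Indeed, on such an interval there are two possibilities. Either two spheres overlap throughout, and $h=0$. Or $(Z_k(s),Y(s))$ is a piece of a regular trajectory of the $N$ spheres in which particle $1$ has velocity $v_1$, and then the path to which $F$ is applied does not depend on $s$.

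At a contact, write $(x_i(s)+\eps\nu,w)$ for the particle $j$, and $Y'$ for the rest of $Y(s)$.
\begin{itemize}
\item If $(v_i-w)\cdot\nu>0$, an overlap begins, so $h(s^+)=0$. The true dynamics started just before $s$ performs the collision, so $h(s^-)=F_s[Z^{i,+}(s,\nu,w),Y']$.
\item If $(v_i-w)\cdot\nu<0$, an overlap ends. Then $h(s^-)=0$ and $h(s^+)=F_s[Z^{i,-}(s,-\nu,w),Y']$.
\end{itemize}
If another overlap is present at time $s$, all these quantities vanish and the identities still hold.

Now write $h(0)=h(t)+\sum[h(s^-)-h(s^+)]$, the sum being over contacts, and take expectations. We have $\E h(0)=P_k(F;Z_k)$ and $\E h(t)=pF(v_1)$, where $p$ is the probability that $Y(t)$ does not overlap $Z_k(t)$. Apply \eqref{fluxeq} to each of the two kinds of contacts, changing $\nu$ into $-\nu$ for the second kind. The factor $\indc_{\cD_m}$ can be dropped since $F_s[\cdot]$ vanishes on overlaps. Summing over $j$ gives \eqref{bbgky} with
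$$
\alpha_k=m\,\eps^{d-1}\cZ_{m-1}/\cZ_m .
$$

Under a Gibbs measure each position is uniform on $\T^d$. By a union bound, $k$ given spheres are overlapped with probability at most $CkN\eps^d=Ck\alpha\eps$. This is the bound on $1-p$. Since $\cZ_m/\cZ_{m-1}$ is the $\mu_{m-1}$-probability that one given sphere is not overlapped, we also get
\begin{equation}\label{ratio}
1-C\alpha\eps\le\cZ_m/\cZ_{m-1}\le1\qquad(1\le m\le N).
\end{equation}
The bound on $\alpha_k$ follows, because $1/N\le\alpha\eps$.
\end{proof}

\subsection{The inequality for the error}

We measure the size of a configuration by
$$
\cE(Z_k)=\sum_{i=1}^k\Big(1+\frac\beta4|v_i|^2\Big).
$$

\begin{prop}\label{ineq}
Under the assumptions of Proposition \ref{step},
\begin{equation}\label{key}
|D_k(F;Z_k)|\le Ck\alpha\eps\big(1+\alpha t\,\cE(Z_k)\big)+\alpha\sum_{i=1}^k\sum_\pm\int_0^t\!\!\int\big|D_{k+1}(F_s;Z^{i,\pm})\big|\,d\sigma_{v_i}\,ds .
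\end{equation}
\end{prop}

\begin{proof}
Set $\lambda=\alpha\int d\sigma_{v_1}$, $g(s)=\bar P(F_s;v_1)$ and $q(s)=\alpha\int\bar P(F_s;v_1')\,d\sigma_{v_1}$. Conditioning on the first jump of $\bar v$ gives
$$
g(s)=e^{-\lambda(t-s)}F(v_1)+\int_s^te^{-\lambda(r-s)}q(r)\,dr .
$$
Hence $g'=\lambda g-q$ almost everywhere and $g(t)=F(v_1)$. Integrating, we find
$$
\bar P(F;v_1)=F(v_1)+\alpha\int_0^t\!\!\int\big[\bar P(F_s;v_1')-\bar P(F_s;v_1)\big]\,d\sigma_{v_1}\,ds .
$$
For $i\ne1$, particle $1$ has the same velocity in $Z^{i,+}$ and in $Z^{i,-}$. So the functions $Z_k\mapsto\bar P(F;v_1)$ satisfy \eqref{bbgky} exactly, with $p$ replaced by $1$ and $\alpha_k$ by $\alpha$. Subtract the two identities, and use $0\le P_{k+1}\le1$ and $\sum_i\int d\sigma_{v_i}\le C\cE(Z_k)$ in the term containing $\alpha_k-\alpha$.
\end{proof}

\section{Control of the recollisions}\label{geo}

Set $\eta=\eps^{1/3}$. A pair of particles is \emph{good up to time $t$} if their relative speed is at least $\eta$ and if, under free motion, their distance exceeds $\eps$ at all times in $(0,t]$. Let $\cG_k(t)$ be the set of configurations in which all pairs are good up to time $t$. Note that $\cG_1(t)=\T^d\times\R^d$.

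We first show that a collision rarely produces a velocity close to a given line.

\begin{lem}\label{line}
Fix $v,a\in\R^d$, and let $\xi=\xi(\nu,w)$ be one of the vectors $w-a$, $v'-a$, $w'-a$, $w'-v'$. For every line $\Lambda$ through the origin and every $r>0$,
$$
\int\indc_{\{\dist(\xi,\Lambda)\le r\}}\,M(w)\,d\nu\,dw\le C\sqrt r .
$$
\end{lem}

\begin{proof}
Let $\mathbf e$ be a unit vector orthogonal to $\Lambda$, so that $\dist(\xi,\Lambda)\le r$ implies $|\xi\cdot\mathbf e|\le r$. For fixed $\nu$, the vector $\xi$ is an affine function of $w$. Its linear part $Q$ is, respectively, $I$, $\nu\otimes\nu$, $I-\nu\otimes\nu$ or $I-2\nu\otimes\nu$. In each case $Q$ is symmetric and
$$
|Q\mathbf e|\ge\theta(\nu):=|\nu\cdot\mathbf e|\,\big(1-(\nu\cdot\mathbf e)^2\big)^{1/2}.
$$
Under $M(w)\,dw$, the variable $\xi\cdot\mathbf e$ is thus Gaussian with variance at least $\theta^2/\beta$. It lies in $[-r,r]$ with probability at most $\min(1,Cr/\theta)\le C\sqrt{r/\theta}$. Finally $\theta^{-1/2}$ is integrable on $\mathbf S^{d-1}$ for all $d\ge2$.
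\end{proof}

\begin{prop}\label{bad}
Let $k,t\le L$, and let $Z_k\in\cG_k(t)$ have all its speeds at most $L$. For $i\le k$, let $\cB^{i,\pm}$ be the set of $(s,\nu,w)$, with $0<s<t$ and $(v_i-w)\cdot\nu>0$, such that $Z^{i,\pm}$ has all its speeds at most $L$ and does not belong to $\cG_{k+1}(t-s)$. Then
$$
\int_0^t\!\!\int\indc_{\cB^{i,\pm}}\,d\sigma_{v_i}\,ds\le CL^{2d+4}\eps^{1/6}.
$$
\end{prop}

\begin{proof}
On $\cB^{i,\pm}$ we have $|v_i-w|=|v_i'-w'|\le2L$. It is therefore enough to bound the measure of this set for $M(w)\,d\nu\,dw\,ds$ by $CL^{2d+3}\sqrt\eta$. We shall use that a translate of $\Z^d$ has at most $CL^{2d}$ points of norm at most $3L^2$.

\smallskip\noindent
$\bullet$ \emph{Times of close approach.} Discard the times $s$ at which $\dist(x_i(s),x_j(s))<\eta^2$ for some $j\ne i$. For each $j$, at most $CL^{2d}$ periodic images are involved. Each of them accounts for a time at most $2\eta^2/|v_i-v_j|\le2\eta$. The discarded times thus contribute at most $CL^{2d+1}\eta$.

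\smallskip\noindent
$\bullet$ \emph{The other times.} Fix a remaining time $s$. The pairs of $Z^{i,\pm}$ that are inherited unchanged from $Z_k(s)$ are good up to time $t-s$. There are at most $2k$ other pairs. Each of them is either $(l,j)$ with $l\in\{i,k+1\}$ and $j\notin\{i,k+1\}$, or $(k+1,i)$. Its relative velocity $\xi$ has one of the forms in Lemma \ref{line}, with $v=v_i$.

Suppose that such a pair is not good, and that $|\xi|\le2L$. If $|\xi|<\eta$, then $\xi$ is within $\eta$ of any line through the origin. Otherwise, since particles $i$ and $k+1$ are within $\eps$ of $x_i(s)$, there is $s'\in(0,t]$ with
$$
|y+s'\xi|\le2\eps .
$$
Here $y\in x_i(s)-x_j(s)+\Z^d$ for the pair $(l,j)$, and $y\in\Z^d\setminus\{0\}$ for the pair $(k+1,i)$. The value $y=0$ is excluded because particles $i$ and $k+1$ are moving apart. In both cases $\eta^2\le|y|\le3L^2$, and so
$$
\dist(\xi,\R y)=\frac{|\xi|}{|y|}\dist(y,\R\xi)\le\frac{4L\eps}{\eta^2}=4L\eta .
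$$

We have shown that $\xi$ lies within $4L\eta$ of one of $CL^{2d}$ lines, which do not depend on $(\nu,w)$. By Lemma \ref{line}, the corresponding set of $(\nu,w)$ has measure at most $CL^{2d}\sqrt{L\eta}$. Summing over the pairs and integrating over $s$ gives at most $CL^{2d+3}\sqrt\eta$.
\end{proof}

\section{Proof of the convergence}\label{conv}

\subsection{The supersolution}

Since $\int e^{\beta|w|^2/4}\,d\sigma_v\le C(1+|v|)$, we can fix $c\ge1$, depending only on $d$ and $\beta$, such that
\begin{equation}\label{defc}
2\int e^{1+\beta|w|^2/4}\,d\sigma_v\le c\Big(1+\frac\beta4|v|^2\Big)\qquad\text{for all }v\in\R^d .
\end{equation}
Set
$$
L=\frac17\log\frac1\eps,\qquad\Phi(t,Z_k)=\exp\big(\cE(Z_k)-Le^{-c\alpha t}\big).
$$
Note that $\alpha\le\log N\le7dL$ and $L\le\log N$.

\begin{prop}\label{barrier}
Let $N$ be large. For all $1\le k\le N$, all $t>0$, all $Z_k\in\cG_k(t)$ and all observables $F$ on $[0,t]$,
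$$
|D_k(F;Z_k)|\le\Phi(t,Z_k).
$$
\end{prop}

\begin{proof}
We argue by downward induction on $k$. If $k\ge L$, then $\Phi\ge1$ and there is nothing to prove. Let $k<L$, and assume the statement for $k+1$. For the same reason we may suppose that
\begin{equation}\label{small}
\cE(Z_k)<Le^{-c\alpha t}.
\end{equation}
As $\cE\ge1$, this forces $t\le\alpha t\le\log L\le L$. Also, for $N$ large, every configuration with $\cE<L$ has all its speeds at most $2\sqrt{L/\beta}\le L$. In particular Proposition \ref{bad} applies to $Z_k$.

For $0<s<t$ and $(v_i-w)\cdot\nu>0$, we claim that
\begin{equation}\label{three}
\big|D_{k+1}(F_s;Z^{i,\pm})\big|\le\Phi(t-s,Z^{i,\pm})+\indc_{\cB^{i,\pm}}(s,\nu,w).
\end{equation}
If $Z^{i,\pm}\in\cG_{k+1}(t-s)$, this is the induction hypothesis. If $\cE(Z^{i,\pm})\ge L$, the first term on the right is at least $1$. In the remaining case, the second term equals $1$.

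By conservation of energy in \eqref{coll},
$$
\Phi(t-s,Z^{i,\pm})=e^{1+\beta|w|^2/4}\,\Phi(t-s,Z_k).
$$
Insert \eqref{three} in \eqref{key}, and use \eqref{defc} and Proposition \ref{bad}. Since $k$, $\alpha$, $\alpha t$ and $\cE(Z_k)$ are at most $CL$, we obtain
\begin{equation}\label{close}
|D_k(F;Z_k)|\le CL^{2d+6}\eps^{1/6}+c\,\alpha\,\cE(Z_k)\int_0^t\Phi(s,Z_k)\,ds .
\end{equation}
For $N$ large, the first term is at most $\eps^{1/7}=e^{-L}\le\Phi(0,Z_k)$. For the second, \eqref{small} gives, when $s\le t$,
$$
c\,\alpha\,\cE(Z_k)\,\Phi(s,Z_k)\le c\,\alpha\,Le^{-c\alpha s}\,\Phi(s,Z_k)=\partial_s\Phi(s,Z_k).
$$
The right-hand side of \eqref{close} is therefore at most $\Phi(t,Z_k)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Under $\mu_N$, the particle $z_1$ has density $M(v)$. Given $z_1=z$, the other particles have the law $\mu_{N-1}$ conditioned not to overlap $z$, an event of probability $p_1=\cZ_N/\cZ_{N-1}$. The factor $\rho^0(x_1)$ does not change this conditional law. Writing $\E_z$ for the conditional expectation, we have
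$$
\E_zF=P_1(F;z)/p_1 .
$$
Since $P_1\le p_1$, this differs from $P_1(F;z)$ by at most $1-p_1$, and $1-p_1\le C\alpha\eps\le\delta$ by \eqref{ratio}. Proposition \ref{barrier} with $k=1$ now gives, for every $z=(x,v)$ and every observable $F$ on $[0,t]$,
\begin{equation}\label{cond}
\big|\E_zF-\bar P(F;v)\big|\le Ce^{\beta|v|^2/4}\,\delta .
\end{equation}

The position path is determined by $x$ and the velocity path. So (ii) follows by taking for $F$ an indicator function, which may depend on $x$, and integrating \eqref{cond} against $\rho^0(x)M(v)$.

By invariance of $\mu_N$, the law at time $t$ has density $\rho^0(x_1(-t))$ with respect to $\mu_N$. Reversing all velocities reverses time and preserves $\mu_N$. Hence, for almost every $(x,v)$,
\begin{equation}\label{rep}
f_N^{(1)}(t,x,v)=M(v)\,\E_{(x,-v)}\Big[\rho^0\Big(x+\int_0^tv_1(s)\,ds\Big)\Big].
\end{equation}
Apply \eqref{cond} to $F(\omega)=\rho^0(x+\int_0^t\omega)/\|\rho^0\|_{L^\infty}$ and compare with \eqref{FK}. Since $M(v)e^{\beta|v|^2/4}$ is bounded, this proves (i). \qed

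\smallskip
As $\eps\le N^{-1/d}$, we note for later use that
\begin{equation}\label{delta}
\delta\le\exp\Big(-\frac1{7d}\,e^{-c\alpha t}\log N\Big).
\end{equation}

\subsection{Proof of Corollary \ref{cor}}

Let $\ell=\log\log N$ and $\theta=\alpha t\,\ell^{-(A-1)/A}$. Formulas \eqref{FK} and \eqref{rep} hold for any $\alpha$, and they show that $f_N^{(1)}$ and $M\varphi_\alpha$ both lie between $0$ and $\|\rho^0\|_{L^\infty}M$. This settles the case $\theta\ge1$.

Suppose that $\theta<1$. For $N\ge N_0(A,d,\beta)$ we have $\alpha\le\ell/t\le\ell^2\le\log N$ and $c\alpha t\le\ell/2$. Theorem \ref{main} applies. By \eqref{delta} and $\theta\ge\ell^{-2}$, increasing $N_0$ if necessary,
$$
\delta\le\exp\Big(-\frac{e^{\ell/2}}{7d}\Big)\le\ell^{-2A^2/(A-1)}\le\theta^{A^2/(A-1)} .
$$
This is the required bound. \qed

\section{Proof of the diffusive limit}\label{diff}

By Theorem \ref{main}, it remains to study the limit process, and the arguments are standard. Let $u$ be the jump process with generator $-\cL$, and let $\Pi_t$ be its semigroup. We write $\E_v$ when $u(0)=v$, and $\E_M$ when $u(0)$ has density $M$. We may take $\bar v(t)=u(\alpha t)$, so that
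$$
\bar x(\alpha\tau)=\bar x(0)+W_\alpha(\tau),\qquad W_\alpha(\tau)=\frac1\alpha\int_0^{\alpha^2\tau}u(s)\,ds .
$$

\subsection{Relaxation of the velocity}

We use Harris' theorem in the following form \cite{HM}. \emph{Let $\Pi$ be a Markov kernel and $V\ge1$ a function with $\Pi V\le\theta V+K$, where $\theta<1$. Assume that, for each $R$, the measures $\Pi(v,\cdot)$ with $V(v)\le R$ all dominate a common nonzero measure. Then $\Pi$ has a unique invariant probability $\pi$, and there are $C,\gamma>0$ such that $|\Pi^ng-\pi(g)|\le Ce^{-\gamma n}V$ whenever $|g|\le V$.}

\begin{lem}\label{harris}
Let $V(v)=1+|v|^2$. The process $u$ does not explode, $M$ is invariant, and $\Pi_tV\le CV$. There is $\gamma>0$ such that
\begin{equation}\label{mix}
\Big|\Pi_tg(v)-\int gM\Big|\le Ce^{-\gamma t}V(v)\qquad\text{whenever }|g|\le V .
\end{equation}
\end{lem}

\begin{proof}
We have $|v'|^2-|v|^2=(w\cdot\nu)^2-(v\cdot\nu)^2$. By Jensen's inequality, $\int((v-w)\cdot\nu)_+M(w)\,dw\ge(v\cdot\nu)_+$. Hence, for some $c_1>0$,
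$$
-\cL V\le C(1+|v|)-c_1|v|^3\le C-V .
$$
The jump rate is locally bounded, so Dynkin's formula excludes explosion and gives $\Pi_tV\le e^{-t}V+C$.

Write $v'=v-r\nu$ with $r=(v-w)\cdot\nu>0$, and integrate over the components of $w$ orthogonal to $\nu$. Since $w\cdot\nu=v'\cdot\nu$ and $dv'=r^{d-1}dr\,d\nu$, the jump rate from $v$ to $v'$ has density
$$
J(v,v')=\Big(\frac\beta{2\pi}\Big)^{1/2}|v-v'|^{2-d}\,e^{-\beta(v'\cdot\nu)^2/2},\qquad\nu=\frac{v-v'}{|v-v'|} .
$$
The vectors $v$ and $v'$ have the same component orthogonal to $\nu$. So $M(v)J(v,v')$ is symmetric, and $M$ is invariant.

For $|v|\le R$ and $|v'|\le1$, the density $J$ is bounded below. Keeping only the paths with exactly one jump in $[0,1]$, we get $\Pi_1(v,dv')\ge c_R\indc_{|v'|\le1}\,dv'$ for $|v|\le R$. Harris' theorem gives \eqref{mix} at integer times, and the bound $\Pi_tV\le CV$ extends it to all times.
\end{proof}

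As a consequence, $W_\alpha$ forgets the initial velocity. If $\psi$ is $1$-Lipschitz and $|\psi|\le1$, then
\begin{equation}\label{forget}
\big|\E_v\psi(W_\alpha(\tau))-\E_M\psi(W_\alpha(\tau))\big|\le C\alpha^{-1/2}V(v)\qquad\text{for all }\tau\ge0 .
\end{equation}
To see this, shift the interval of integration in $W_\alpha(\tau)$ by $\sqrt\alpha$. Since $\E_v|u(s)|\le CV(v)$, the expectation changes by at most $C\alpha^{-1/2}V(v)$. After the shift it equals $\Pi_{\sqrt\alpha}\,g(v)$, where $g(v)=\E_v\psi(W_\alpha(\tau))$, and \eqref{mix} applies.

\subsection{Convergence to the Brownian motion}

We use the following functional central limit theorem \cite[Theorem 2.1]{Bh}. \emph{Let $u$ be a stationary ergodic Markov process with invariant law $\pi$ and generator $-\cL$ on $L^2(\pi)$. If $f=\cL g$ with $g$ in the domain of $\cL$, then $\alpha^{-1}\int_0^{\alpha^2\tau}f(u(s))\,ds$ converges in law in $C([0,T])$, as $\alpha\to\infty$, to a Brownian motion of variance $2\tau\int fg\,d\pi$.}

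By \eqref{mix}, our stationary process is ergodic, and the integral $b=\int_0^\infty\Pi_tv\,dt$ converges in $L^2(M)$. It defines the centered solution of $\cL b=v$, that is, $b=\cL^{-1}v$. Rotation invariance gives $\int v\otimes b\,M=\kappa_\beta I$. Thus, under $\E_M$, for every unit vector $\mathbf e$, the process $\mathbf e\cdot W_\alpha$ converges to a Brownian motion of variance $2\kappa_\beta\tau$.

It follows that $W_\alpha$ is tight, and that its increments are asymptotically centered Gaussian with the corresponding scalar covariance. By the Markov property and \eqref{forget}, they are asymptotically independent. Therefore $W_\alpha$ converges in law in $C([0,T];\R^d)$ to the Brownian motion $B$ with generator $\kappa_\beta\Delta$.

If $\alpha^2=o(\log\log N)$, then \eqref{delta} shows that $\delta\to0$ uniformly for $t\le\alpha T$. By Theorem \ref{main}(ii), the process $x_1(\alpha\,\cdot)$ has the same limit in law as $\bar x(0)+W_\alpha$, where $\bar x(0)$ has density $\rho^0$ and is independent of $u$. This proves the second statement of Theorem \ref{brown}.

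\subsection{Convergence to the heat equation}

By Theorem \ref{main}(i), it suffices to prove that $M(v)\,|\varphi_\alpha(\alpha\tau,x,v)-\rho(\tau,x)|$ tends to $0$ uniformly. We have
$$
\varphi_\alpha(\alpha\tau,x,v)=\E_{-v}\,\rho^0\big(x+W_\alpha(\tau)\big),\qquad\rho(\tau,x)=\E\,\rho^0\big(x+B(\tau)\big).
$$
Both expressions are contractions of $\rho^0$ in the supremum norm, so we may assume that $\rho^0$ is Lipschitz. Since $MV$ is bounded, \eqref{forget} allows us to replace $\E_{-v}$ by $\E_M$.

The functionals $\omega\mapsto\rho^0(x+\omega(\tau))$, for $x\in\T^d$ and $\tau\le T$, are uniformly bounded and uniformly Lipschitz on $C([0,T];\R^d)$. Convergence in law is uniform over such a family. This completes the proof of Theorem \ref{brown}. \qed

\appendix

\section{Counting the contacts}\label{app}

We keep the notation of the proof of Proposition \ref{step}.

\begin{lem}\label{flux}
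Almost surely, the contacts are finite in number and non-grazing, and they occur at distinct times, different from $0$, from $t$ and from the collision times of $Y$. Formula \eqref{fluxeq} holds.
\end{lem}

\begin{proof}
At any fixed time $q$, the configuration $Y(q)$ has the law $\mu_m$, which is absolutely continuous. So almost surely there is no contact at time $0$ or $t$, and at rational times no velocity of $Y$ equals any $v_i$. Each relative motion then consists of finitely many linear pieces with nonzero velocity, and the contacts are finite in number.

Fix a rational $q$ and the velocities of $Y(q)$, all different from the $v_i$, and let the particles move freely from time $q$. Consider a contact at a given time $s$ which is grazing, or simultaneous with another contact, or simultaneous with a collision of $Y$. Each of these events confines the positions to a set of codimension two. (If one particle of $Y$ touches two spheres of $Z_k(s)$, this holds because their centers are distinct.) As $s$ varies, these sets sweep out a null set. Every time $s>0$ is preceded by a rational $q$ such that $Y$ moves freely on $[q,s)$, so the first assertion follows.

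To prove \eqref{fluxeq}, cut $[0,t]$ into $2^n$ equal intervals. For a time $s$, let $q$ be the last grid point before $s$. Count only the contacts such that $Y$ has no collision in $(q,s]$. For these,
$$
y_j(q)=x_i(s)+\eps\nu-(s-q)w .
$$
For fixed $q$ and $w$, the map $(s,\nu)\mapsto y_j(q)$ has Jacobian $\eps^{d-1}|(v_i-w)\cdot\nu|$. The free motion of the other particles preserves Lebesgue measure and the Maxwellian weights.

Since $Y(q)$ has the law $\mu_m$, the area formula shows that the expectation of the restricted sum equals the right-hand side of \eqref{fluxeq}, restricted to those $(s,Y)$ whose backward free motion stays in $\cD_m$ down to time $q$. As $n\to\infty$, both restrictions increase to the whole domain, and monotone convergence gives \eqref{fluxeq}.
\end{proof}

\end{document}
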